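\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Subadditivity of Kodaira dimension fails for threefolds]
{Subadditivity of Kodaira dimension fails for threefolds in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cascini, Ejiri, Koll\'ar and Zhang that Kodaira
dimension is not subadditive in positive characteristic. In every characteristic, the tangent
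plane sections of a Fermat surface form a counterexample of dimension three.
\end{abstract}

\maketitle

\section{Introduction}
By a \emph{fibration} we mean a projective morphism $f\colon X\to Y$ of normal varieties with
$f_*\OO_X=\OO_Y$. We write $X_\eta$ for its generic fibre and $X_{\bar\eta}$ for its geometric
generic fibre. Our starting point is a classical conjecture of complex birational geometry.

\begin{conj}[Iitaka~\cite{Ii72}]\label{conj}
A fibration $f\colon X\to Y$ of smooth complex projective varieties of dimensions $n$ and $m$
satisfies
\begin{equation}\tag{$C_{n,m}$}
\kappa(X)\ge\kappa(Y)+\kappa(X_{\bar\eta}).
\end{equation}
\end{conj}

In characteristic $p$ the scheme $X_{\bar\eta}$ can be singular or non-reduced, and its Kodaira
dimension (Definition~\ref{def:kappa}) can differ from that of $X_\eta$. Cascini, Ejiri,
Koll\'ar and Zhang therefore separate two statements.

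\begin{ques}[{\cite[Question~1.2]{CEKZ}}]\label{ques}
Fix an algebraically closed field $k$ of characteristic $p>0$. Does every fibration
$f\colon X\to Y$ of normal projective $k$-varieties, separable or not, satisfy
\begin{enumerate}
\item the strong form, $\kappa(X)\ge\kappa(Y)+\kappa(X_\eta)$?
\item the weak form, $\kappa(X)\ge\kappa(Y)+\kappa(X_{\bar\eta})$?
\end{enumerate}
\end{ques}

Their main theorem says that the strong form fails over every such $k$, in dimension at most
$2p-1$ if $p\ge3$ and in dimension four if $p=2$. We give an elementary proof, which also
lowers the dimension to three.

\begin{thm}\label{thm:main}
Over every algebraically closed field of positive characteristic there is a fibration
$f\colon X\to Y$ from a projective threefold onto a smooth projective surface with
\[
\kappa(X)=-\infty,\qquad \kappa(Y)=2,\qquad \kappa(X_\eta)=1 .
\]
Moreover, the strong form fails in every dimension $\ge3$.
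\end{thm}

\subsection{Previous work on Iitaka's conjecture}
Over $\mathbb C$, Conjecture~\ref{conj} was proved by Viehweg when the fibres are curves
\cite{Vie77}, by Kawamata when they have good minimal models \cite{Ka85}, and by Koll\'ar when
they are of general type \cite{Ko87}. Proofs of the general case were announced in 2026
\cite{OAI26,FX26}.

In positive characteristic, Chen and Zhang \cite{CZ15} proved the weak form for separable
fibrations of relative dimension one between smooth varieties. They also proved the strong form
for surfaces, so the dimension in Theorem~\ref{thm:main} cannot be lowered. Further positive
results, under hypotheses on $X_{\bar\eta}$, are in \cite{EZ18,Pa18}.

The counterexamples of \cite{CEKZ} are iterated fibre products of a surface over a curve. They
are analysed there in two ways: through direct images of pluricanonical sheaves on Raynaud
surfaces, and through a Fano model of the generic fibre, using toric singularities, the
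Reid--Tai criterion and a conductor computation. Benozzo \cite{Be22} applied the first method to
the anticanonical analogue of Conjecture~\ref{conj}. We use the definition of Kodaira dimension
from \cite{CEKZ}, but none of the results of that paper.

\begin{defn}\label{def:kappa}
For an irreducible proper scheme $X$ over a field, $\kappa(X)$ is the least of the Iitaka
dimensions $\kappa(Z,K_Z)$, as $Z$ runs over the normal projective varieties birational to
$X_{\mathrm{red}}$.
\end{defn}

This is a birational invariant, and it is the usual Kodaira dimension if $X$ is smooth. A
variety birational to $Z\times\PP^1$ has $\kappa=-\infty$. A normal projective curve $G$ over a
field $K$ is its own unique normal projective model. If $H^0(G,\OO_G)=K$, then
$\deg K_G=2h^1(G,\OO_G)-2$. Hence $\kappa(G)\ge0$ if $\deg K_G\ge0$, and $\kappa(G)=1$ if
$h^1(G,\OO_G)\ge2$.

\subsection{Description of the paper}
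Section~\ref{sec:first} contains the whole proof of Theorem~\ref{thm:main}. Let $q\ge4$ be a
power of $p$, let $Y\subset\PP^3$ be the Fermat surface of degree $q+1$, and let $X$ be the
normalisation of
\[
\{(x,y)\in Y\times Y \mid y \text{ lies on the tangent plane at } x\}.
\]
A general tangent plane section of $Y$ is a rational curve, so the first projection shows that
$X$ is birationally ruled. The second projection is the counterexample.

The geometry of $Y$ that we use is known. It belongs to the study of unirationality of Fermat
surfaces, begun by Shioda \cite{Sh74}. The pairing used below and the description of tangent
sections can be found in the work of Cheng \cite{Ch22,Ch23}, who also uses the residual
intersection point of a tangent line to parametrise $Y$ \cite[\S2.5]{Ch22}. For cubics, the use
of rational tangent sections is classical; see \cite{Ko02}. Our contribution is the observation
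that the full family of tangent sections is a fibration over $Y$ violating subadditivity. We
have not found this in the literature.

The other two sections are complements. The fibration above is inseparable, while those of
\cite{CEKZ} are separable. In Section~\ref{sec:second} we recover this feature too, with the
same dimension bounds (Theorem~\ref{thm:sep}). The varieties there, and the device of taking the
first member of a tower with $\kappa=-\infty$, come from \cite{CEKZ}. The simplification is that
the study of their singularities is replaced by the pole order of one vector field. In
Section~\ref{sec:weak} we show that a cover of our threefold violates the weak form of
Question~\ref{ques}, for which \cite{CEKZ} gives no counterexample.

From now on, $k$ is an algebraically closed field of characteristic $p>0$.

\section{The first construction}\label{sec:first}

\subsection{Tangent sections of the Fermat surface}
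Fix a power $q\ge4$ of $p$. For $x,y\in\PP^3$ put
\[
\pair xy:=\sum_{i=0}^3x_i^qy_i,\qquad H_x:=\{y\mid\pair xy=0\},\qquad
Y:=\{x\mid \pair xx=0\}.
\]
Distinct points $x$ give distinct planes $H_x$. The surface $Y$ is smooth, and its tangent plane
at $x$ is $H_x$. Since $\omega_Y=\OO_Y(q-3)$ is ample, $\kappa(Y)=2$. For $x\in Y$ put
$D_x:=Y\cap H_x$.

For a geometric point $y$, let $y^\flat$ be the point with coordinates $y_i^{1/q^2}$. Then
\begin{equation}\label{eq:flat}
\pair xy=\pair{y^\flat}{x}^q .
\end{equation}
By adjunction, a line on $Y$ has self-intersection $1-q<0$, so $Y$ contains only finitely many
lines. Let $Y^\circ\subset Y$ be the complement of these lines and of the finite set
$Y(\mathbb F_{q^2})$. The map $y\mapsto y^\flat$ preserves $Y$ and permutes its lines. It
therefore preserves $Y^\circ$, where it has no fixed points.

\begin{lem}\label{lem:section}
Let $K\supset k$ be a field and let $x\in Y^\circ(K)$. Then $D_x$ is a geometrically integral
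plane curve of degree $q+1$. It is smooth away from $x$ and birational to $\PP^1$ over $K$.
\end{lem}

\begin{proof}
Choose a basis $x,e_1,e_2$ of the vector space underlying $H_x$, and write $v=se_1+te_2$. Since
$\pair xx=\pair xv=0$, the equation of $D_x$ in the coordinates $[\lambda:s:t]$ is
\[
\pair{\lambda x+v}{\lambda x+v}=\lambda\pair vx+\pair vv=:\lambda A(s,t)+B(s,t),
\]
with $A,B$ forms of degrees $q,q+1$. A common zero of $A$ and $B$ in $\PP^1(\bar K)$ would give
a line on $Y$ through $x$. So $A$ and $B$ are nonzero and coprime, and $\lambda A+B$ is
irreducible over $\bar K$. The curve is parametrised by $\lambda=-B/A$. At any of its points
other than $x$, the partial derivative $A$ is nonzero.
\end{proof}

\subsection{The family of tangent sections}
Consider the Cartier divisor
\[
W:=\{(x,y)\in Y\times Y\mid \pair xy=0\}.
\]
The first projection has fibres $D_x$. They are all curves, so every component of $W$ dominates
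the first factor. Apply Lemma~\ref{lem:section} to the generic point of $Y$. As $W$ has no
embedded components, we find that $W$ is an integral threefold, birational over the first factor
to $Y\times\PP^1$.

At a closed point $(x,y)\in W$, the differential of the equation of $W$ is
$(\dot x,\dot y)\mapsto\pair x{\dot y}$. If $x\ne y$, then $H_x\ne H_y$, so this is nonzero on
$T_yY$. Thus $W$ is smooth away from the diagonal, and
\begin{equation}\label{eq:tangent}
\operatorname{im}\bigl(T_{(x,y)}W\to T_yY\bigr)=T_y(H_x\cap H_y)\qquad\text{for }x\ne y.
\end{equation}

Let $X$ be the normalisation of $W$, and let $f\colon X\to Y$ be induced by the \emph{second}
projection.

\begin{lem}\label{lem:fibre}
For every geometric point $y$ of $Y^\circ$, the reduced fibre $(X_y)_{\mathrm{red}}$ is
isomorphic to $D_{y^\flat}$.
\end{lem}

\begin{proof}
By \eqref{eq:flat}, the fibre of $W$ over $y$ is $qD_{y^\flat}$. So we have a finite morphism
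$(X_y)_{\mathrm{red}}\to D_{y^\flat}$, which is an isomorphism except possibly over the point
$x=y$. It is birational, because every component of $X_y$ has dimension at least one. Since
$y\ne y^\flat$, the curve $D_{y^\flat}$ is smooth at $y$ by Lemma~\ref{lem:section}. Hence the
morphism is an isomorphism over that point too.
\end{proof}

\begin{lem}\label{lem:fibration}
The morphism $f$ is a fibration.
\end{lem}

\begin{proof}
Let $X\to S\xrightarrow{g}Y$ be the Stein factorisation, and let $y\in Y$ be a general closed
point. The fibre $X_y$ is irreducible by Lemma~\ref{lem:fibre}, so $g^{-1}(y)$ is a single point
$z$, at which $S$ is smooth. In particular $g$ has separable degree one.

By \eqref{eq:tangent}, the image of $dg\colon T_zS\to T_yY$ contains the direction of the line
$H_x\cap H_y$ for every $x\in D_{y^\flat}\setminus\{y\}$. These lines are not all equal. Indeed,
if $H_x$ contains the line joining $y$ to a fixed point $v\ne y$, then by \eqref{eq:flat} the
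point $x$ lies on the line $H_{y^\flat}\cap H_{v^\flat}$, whereas $D_{y^\flat}$ is an integral
curve of degree $q+1$. So $dg$ is surjective at $z$, and $g$ is separable. Thus $g$ is finite
and birational. It is an isomorphism because $Y$ is normal.
\end{proof}

\subsection{Counterexamples to subadditivity of Kodaira dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $f$ is a fibration, that $\kappa(Y)=2$, and that $X$ is birational to
$Y\times\PP^1$, so that $\kappa(X)=-\infty$. By Lemma~\ref{lem:fibre}, the curve $X_{\bar\eta}$
contains a plane curve $D$ of degree $q+1$ as a closed subscheme. Since $H^1$ is right exact on
a curve,
\[
h^1(X_\eta,\OO_{X_\eta})=h^1(X_{\bar\eta},\OO_{X_{\bar\eta}})\ge h^1(D,\OO_D)
=\tfrac12q(q-1)\ge2 .
\]
Hence $\kappa(X_\eta)=1$.

For higher dimensions, take $X\times E\to Y\times E$ with $E$ an abelian variety. The total
space is still birationally ruled, the base has Kodaira dimension two, and $h^1(\OO)$ of the
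generic fibre is unchanged.
\end{proof}

\begin{rem}
One can also take $X$ smooth. The three Kodaira dimensions are birational invariants, so it is
enough to resolve $W$, and this can be done explicitly. In the smooth sixfold of triples
$(x,\ell,y)$, with $\ell\subset\PP^3$ a line containing $x$ and $y$, define $\widetilde X$ by
$\pair x{e_i}=\pair{e_i}y=0$ for $i=1,2$, where $e_1,e_2$ is a basis of $\ell$.

Write $x=\sum\xi_ie_i$, $y=\sum\zeta_ie_i$ and $M=(\pair{e_i}{e_j})$. The equations become
$(\xi_1^q,\xi_2^q)M=0$ and $M\zeta=0$. In the space of all $(M,\xi,\zeta)$ they define a line
bundle over $\PP^1\times\PP^1$, which is smooth of codimension three. The map
$(e_1,e_2)\mapsto M$ is smooth on independent pairs, as its differential is
$(\dot e_1,\dot e_2)\mapsto(\pair{e_i}{\dot e_j})$. So $\widetilde X$ is smooth of pure
dimension three.

Forgetting $\ell$ gives a morphism $\widetilde X\to W$, which is an isomorphism away from the
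diagonal. Over $(x,x)$ we have $\ell=H_x\cap H_{x^\flat}$, except at the finitely many points
with $x=x^\flat$, where the fibre is $\PP^1$. The preimage of the diagonal thus has dimension
two, and $\widetilde X\to W$ is a resolution.
\end{rem}

\section{The second construction}\label{sec:second}
This section produces separable counterexamples. It is independent of
Section~\ref{sec:first}.

\subsection{Quotients by a vector field}
We need the following standard formula, which goes back to Rudakov and Shafarevich \cite{RS76}.

\begin{prop}[{see \cite[\S2.4]{PW22}}]\label{prop:RS}
Let $V$ be a smooth projective $k$-variety. Let $\partial\ne0$ be a rational vector field on $V$
with $\partial^p=0$, and let $(\partial)$ be its divisor of zeros minus poles. Then the functions
killed by $\partial$ define a normal projective variety $V/\partial$, the morphism
$\pi\colon V\to V/\partial$ is finite and purely inseparable of degree $p$, and
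\[
\pi^*K_{V/\partial}\sim K_V-(p-1)(\partial).
\]
\end{prop}

Put $m=2$ if $p\ge3$, and $m=3$ if $p=2$. Let $C$ be an elliptic curve and let $s\in k(C)$
satisfy $ds\ne0$. For $n\ge0$ let $V_n:=C\times\PP^n$, with function field
$L_n:=k(C)(w_1,\dots,w_n)$, and let
\[
\partial:=\frac{\partial}{\partial s}+\sum_{i=1}^nw_i^{m+1}\frac{\partial}{\partial w_i}.
\]
We have $\partial^ps=0$, and $\partial^pw_i=\prod_{j=0}^{p-1}(1+jm)\cdot w_i^{1+pm}=0$ since
$p\nmid m$. So $\partial^p=0$. Put $X_n:=V_n/\partial$ and $K_n:=k(X_n)$. In the chart
$u=1/w_1$, $v_i=w_i/w_1$ for $i\ge2$, we have
\begin{equation}\label{eq:poles}
\partial u=-u^{1-m},\qquad \partial v_i=u^{-m}v_i(v_i^m-1).
\end{equation}

\begin{lem}\label{lem:negative}
If $n=m(p-1)$, then $\kappa(X_n)=-\infty$.
\end{lem}

\begin{proof}
Let $\ell$ be a general line in a general fibre of $V_n\to C$. As $\partial s=1$, the field
$\partial$ has neither zeros nor poles on the affine part of $\ell$. As $n\ge2$, it has a pole
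of order $m$ along $u=0$, by \eqref{eq:poles}. Therefore
\[
\pi^*K_{X_n}\cdot\ell=-(n+1)+(p-1)m=-1 .
\]
Such lines cover a dense subset of $V_n$, so no positive multiple of $K_{X_n}$ is effective.
\end{proof}

\begin{lem}\label{lem:step}
For $n\ge1$ there is a fibration $\widehat X_n\to X_{n-1}$, with $\widehat X_n$ birational to
$X_n$, whose generic fibre $G$ is a geometrically integral curve with $\kappa(G)\ge0$.
\end{lem}

\begin{proof}
Take $\widehat X_n:=(V_{n-1}\times\PP^1)/\partial$, where $w_n$ is the coordinate on $\PP^1$.
The projection to $V_{n-1}$ induces a morphism $\widehat X_n\to X_{n-1}$. For every $j$, the
elements $1,s,\dots,s^{p-1}$ form a basis of $L_j$ over $K_j$. Hence
\[
K_n\otimes_{K_{n-1}}L_{n-1}=L_n=L_{n-1}(w_n).
\]
So $G$ is geometrically integral, and the morphism is a fibration.

As in \eqref{eq:poles}, the only component of $(\partial)$ dominating $V_{n-1}$ is a pole of
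order $m-1$ along $w_n=\infty$. By Proposition~\ref{prop:RS}, the pull-back of $K_G$ to
$\PP^1_{L_{n-1}}$ has degree $-2+(p-1)(m-1)\ge0$. Thus $\deg K_G\ge0$.
\end{proof}

\subsection{Separable counterexamples to subadditivity}

\begin{thm}[{\cite{CEKZ}}]\label{thm:sep}
There is a fibration $X\to Y$ of normal projective $k$-varieties with $X_{\bar\eta}$ integral
and
\[
\kappa(X)=-\infty,\qquad\kappa(Y)\ge0,\qquad\kappa(X_\eta)\ge0,
\]
such that $\dim X\le2p-1$ if $p\ge3$, and $\dim X\le4$ if $p=2$.
\end{thm}

\begin{proof}
The curve $X_0$ is the Frobenius twist of $C$, so $\kappa(X_0)=0$. Let $n$ be the least integer
with $\kappa(X_n)=-\infty$. Then $1\le n\le m(p-1)$ by Lemma~\ref{lem:negative}. The fibration
$\widehat X_n\to X_{n-1}$ of Lemma~\ref{lem:step} has the required properties, since
$\dim\widehat X_n=n+1$.
\end{proof}

\begin{rem}
The functions $x_i=w_i^{-p}$ and $u_i=w_i^{-m}+ms$ generate $K_n$ over $K_0$, and they satisfy
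$u_i^p=x_i^m+t$ with $t=(ms)^p$. So, up to the choice of the base curve, the $X_n$ are
birational to the fibre products of \cite[\S3]{CEKZ}. For $n=1$, quotients of this kind were
studied by Liedtke \cite{Li08}.
\end{rem}

\section{Counterexamples to the weak form of $C_{3,2}$}\label{sec:weak}
The fibration $f\colon X\to Y$ of Section~\ref{sec:first} satisfies the weak form, because
$(X_{\bar\eta})_{\mathrm{red}}$ is a rational curve. A finite cover removes this feature.

\begin{thm}
There is a fibration $X'\to Y'$ from a normal projective threefold onto a normal projective
surface over $k$ with
\[
\kappa(X')=-\infty,\qquad\kappa(Y')=2,\qquad\kappa(X'_{\bar\eta})=1 .
\]
\end{thm}

\begin{proof}
Let $L\subset k(X)$ be the function field of the first factor of $Y\times Y$, so that
$k(X)=L(\tau)$ with $\tau$ transcendental over $L$. Put $\theta:=x_1/x_0\in L$. Choose a smooth
projective curve $\Gamma$ of genus at least two with $k(\Gamma)$ finite and separable over
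$k(\theta)$, and let $L'$ be a compositum of $L$ and $k(\Gamma)$ over $k(\theta)$. Let $X'$ be
the normalisation of $X$ in $L'(\tau)$. It is birationally ruled, so $\kappa(X')=-\infty$.

Let $X'\to Y'\to Y$ be the Stein factorisation of $X'\to X\xrightarrow{f}Y$, and let
$a\in k(Y')$. The minimal polynomial of $a$ over $k(X)$ is separable. Its coefficients are
algebraic over $k(Y)$, so they lie in $k(Y)$ by Lemma~\ref{lem:fibration}. Thus $Y'\to Y$ is
finite and separable. Pluricanonical forms on $Y$ then pull back injectively to every normal
projective model of $Y'$, and $\kappa(Y')=2$.

Finally, let $y$ be the geometric generic point of $Y$. The curve $D_{y^\flat}$ spans the plane
$\sum y_i^{1/q}x_i=0$, all of whose coefficients are nonzero. So $\theta$ is not constant on
$D_{y^\flat}$, which means that $\theta$ is transcendental over $k(Y')$. The curve
$X'_{\bar\eta}$ is irreducible, because $X'\to Y'$ is a fibration. The normalisation of its
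reduction therefore maps onto $\Gamma\times_k\overline{k(Y')}$, and has genus at least two.
\end{proof}

\begin{rem}
Since $X'$ and $Y'$ have smooth projective models, this shows that separability cannot be
dropped from the theorem of Chen and Zhang \cite{CZ15} on fibrations of relative dimension one.
It says nothing about the weak form for separable fibrations of higher relative dimension.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Be22} M.~Benozzo, \emph{On the Iitaka conjecture for anticanonical divisors in positive
characteristic}, arXiv:2204.02045.

\bibitem{CEKZ} P.~Cascini, S.~Ejiri, J.~Koll\'ar and L.~Zhang, \emph{Subadditivity of Kodaira
dimension does not hold in positive characteristic}, Comment. Math. Helv. \textbf{96} (2021),
465--481. Numbering follows arXiv:2003.13206.

\bibitem{CZ15} Y.~Chen and L.~Zhang, \emph{The subadditivity of the Kodaira dimension for
fibrations of relative dimension one in positive characteristics}, Math. Res. Lett. \textbf{22}
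(2015), 675--696.

\bibitem{Ch22} R.~Cheng, \emph{Geometry of $q$-bic hypersurfaces}, Ph.D. thesis, Columbia
University, 2022, arXiv:2205.05273.

\bibitem{Ch23} R.~Cheng, \emph{$q$-bic hypersurfaces and their Fano schemes}, arXiv:2307.06160.

\bibitem{EZ18} S.~Ejiri and L.~Zhang, \emph{Iitaka's $C_{n,m}$ conjecture for 3-folds in
positive characteristic}, Math. Res. Lett. \textbf{25} (2018), 783--802.

\bibitem{FX26} J.~Fu and Y.~Xiao, \emph{Positivity of Hodge line bundles and an analytic proof
of Iitaka subadditivity}, arXiv:2612.28601.

\bibitem{Ii72} S.~Iitaka, \emph{Genus and classification of algebraic varieties. I}, S\=ugaku
\textbf{24} (1972), 14--27.

\bibitem{Ka85} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber
spaces}, J. Reine Angew. Math. \textbf{363} (1985), 1--46.

\bibitem{Ko87} J.~Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general
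type}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 361--398.

\bibitem{Ko02} J.~Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu
\textbf{1} (2002), 467--476.

\bibitem{Li08} C.~Liedtke, \emph{Uniruled surfaces of general type}, Math. Z. \textbf{259}
(2008), 775--797.

\bibitem{OAI26} OpenAI, \emph{Orbifold and logarithmic Iitaka subadditivity}, preprint, 2026,
\texttt{github.com/openai/math}.

\bibitem{Pa18} Zs.~Patakfalvi, \emph{On subadditivity of Kodaira dimension in positive
characteristic over a general type base}, J. Algebraic Geom. \textbf{27} (2018), 21--53.

\bibitem{PW22} Zs.~Patakfalvi and J.~Waldron, \emph{Singularities of general fibers and the
LMMP}, Amer. J. Math. \textbf{144} (2022), 505--540. Numbering follows arXiv:1708.04268.

\bibitem{RS76} A.~N.~Rudakov and I.~R.~Shafarevich, \emph{Inseparable morphisms of algebraic
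surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 1269--1307.

\bibitem{Sh74} T.~Shioda, \emph{An example of unirational surfaces in characteristic $p$},
Math. Ann. \textbf{211} (1974), 233--236.

\bibitem{Vie77} E.~Viehweg, \emph{Canonical divisors and the additivity of the Kodaira dimension
for morphisms of relative dimension one}, Compositio Math. \textbf{35} (1977), 197--223.

\end{thebibliography}

\end{document}
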